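# Sharp equidistribution and large deviations for random zeros and degeneracy loci in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a positive line bundle on a compact Kähler $n$-fold and $F$ a holomorphic vector bundle. We study zero sets and degeneracy loci of Gaussian sections of $L^p\otimes F$. Their discrepancy against $\mathscr C^2$ test forms is almost surely of exact order $1/p$. A deviation of size $\varepsilon\in[C/p,\varepsilon_0]$ has probability $\exp(-\Theta(\varepsilon p^{n+1}))$. The previous bounds in this setting were $O(\log p/p)$ and $\exp(-c\varepsilon p)$. We deduce hole and overcrowding estimates in every codimension, answering a question of Shiffman, Zelditch and Zrebiec. We also show that a single random degeneracy locus almost surely follows the Grassmannian Tian expansion up to $O(p^{-1-n/2+\varepsilon})$.

## 1. Introduction

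Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Let $(L,h^L)$ be a positive line bundle, put $\alpha=c_1(L,h^L)$, and let $F$ be a Hermitian holomorphic vector bundle of any rank $R$. Let $s$ be a Gaussian element of $V=H^0(X,L^p\otimes F)$ for the $L^2$ inner product.

Fix a homogeneous algebraic set $Q\subset\mathbb C^R$ of pure codimension $k$, with $1\le k\le n$. Fix also a subset $\mathcal Q\subset F$ with constant fibre $Q$ in a family of holomorphic trivializations covering $X$. Since $Q$ is a cone, $\mathcal Q$ defines a subset of $L^p\otimes F$, which we denote by the same letter. Put
$$Z_s=\{x\in X: s(x)\in\mathcal Q\},\qquad T_p=p^{-k}[Z_s].$$
For large $p$, Sard's theorem shows that almost surely every component of $Z_s$ has codimension $k$. Let $\|\cdot\|_{-\ell}$ be the norm dual to the $\mathscr C^\ell$ norm on real test forms. The **discrepancy** is
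$$D_p=\big\|T_p-(\deg Q)\,\alpha^k\big\|_{-2}.$$

This framework includes the following examples.

* **Zero sets.** Here $Q=\{0\}$ and $\deg Q=1$.
* **The degeneracy sets of [BCLM1, BCLM2].** These are the sets where $j=r+1-k$ independent sections of $L^p\otimes E$, with $\operatorname{rank}E=r$, are linearly dependent. Here $F=E^{\oplus j}$ and $\deg Q=\binom rk$. The Fubini–Study measures used in those papers give the same law for $Z_s$.
* **General rank loci** of morphisms $E_1\to L^p\otimes E_2$, and their symmetric and skew-symmetric versions.

### Previous results

Bayraktar, Coman, Liu and Marinescu [BCLM1, Theorem 1.4] showed that, for degeneracy sets with $r\le n$,
$$\mathbb E[Z_s]=\Phi_p^*c_k(\mathscr T^*,h^{\mathscr T^*}).\tag{1.1}$$
Here $\Phi_p$ is the Grassmannian embedding defined by $L^p\otimes E$, and $\mathscr T$ is the universal bundle. Their Theorem 1.1 gives the leading term of this form, and the second term when $\omega=\alpha$. The sequel [BCLM2, Theorem 1.1] gives a complete expansion $\sum_\ell p^{k-\ell}\mathbf T_{k,\ell}$.

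For individual samples, the best result I know is [BCLM1, Theorem 1.2] for zero sets and [BCLM2, Theorem 1.2] for degeneracy sets. Both use the method of Dinh and Sibony [DS]. They give
$$\mathbb P(D_p>\varepsilon)\le Ce^{-c\varepsilon p}\qquad\text{for }\varepsilon\ge C\,\frac{\log p}{p}.\tag{1.2}$$
The resulting almost sure error $O(\log p/p)$ is too large to detect the second term of the expansion.

For one section of $L^p$, Shiffman, Zelditch and Zrebiec [SZZ], building on [ST], proved that a deviation of fixed size has probability at most $e^{-cp^{n+1}}$. At the end of their introduction they ask for similar results for the common zeros of $n$ independent sections.

For common zeros of independent sections of $L^p$, Shiffman and Zelditch [SZ] found variance asymptotics. Guo [G] proved positivity of the leading coefficient and a central limit theorem. Variance estimates for determinantal hypersurfaces appear in [BCLM2].

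### New results

**Theorem A.** There are $c,C,\varepsilon_0>0$ such that the following hold for all large $p$.

1. $\mathbb P(D_p\ge\varepsilon)\le \exp(-c\,\varepsilon\, p^{n+1})$ for every $\varepsilon\ge C/p$.
2. $D_p\ge c/p$ almost surely.
3. $\mathbb P(D_p\ge\varepsilon)\ge\exp(-C\varepsilon\, p^{n+1})$ for $0<\varepsilon\le\varepsilon_0$.

In particular, almost surely $c/p\le D_p\le C/p$ for all large $p$.

Thus the logarithm in (1.2) disappears, the factor $p$ in the exponent becomes $p^{n+1}$, and both improvements are optimal up to constants. Our almost sure statements hold for any coupling of the different $p$.

**Corollary B.** Let $\Omega\subset X$ be open and nonempty. For large $p$,
$$\mathbb P(Z_s\cap\Omega=\emptyset)\le e^{-c_\Omega p^{n+1}}.$$
If $\Omega$ has sufficiently small diameter, this probability is at least $e^{-Cp^{n+1}}$. If $\partial\Omega$ has measure zero and $\varepsilon>0$, then for large $p$
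$$\mathbb P\Big(\Big|\,p^{-k}\!\int_{Z_s\cap\Omega}\omega^{n-k}-\deg Q\int_\Omega\alpha^k\wedge\omega^{n-k}\Big|>\varepsilon\Big)\le e^{-c_{\Omega,\varepsilon}\,p^{n+1}}.$$

The case $F=X\times\mathbb C^n$, $Q=\{0\}$ answers the question of [SZZ].

**Theorem C.** For every $q\ge2$, all large $p$ and every test form $\varphi$,
$$\big\|\langle T_p-\mathbb ET_p,\varphi\rangle\big\|_{L^q(\mathbb P)}\le C_q\,p^{-1-n/2}\|\varphi\|_{\mathscr C^2}.$$
Almost surely, $\|T_p-\mathbb ET_p\|_{-(2n+3)}=O(p^{-1-n/2+\varepsilon})$ for every $\varepsilon>0$.

For independent sections of $L^p$, the variance order $p^{-n-2}$ is known from [SZ, G]. So the exponent cannot be improved. Combining Theorem C with (1.1) and the expansions quoted above gives a version of Tian's theorem for a single sample.

**Corollary D.** For the degeneracy sets of [BCLM1], almost surely, for every $\varepsilon>0$,
$$p^{-k}[Z_s]=\sum_{0\le \ell<1+n/2}p^{-\ell}\,\mathbf T_{k,\ell}+O(p^{-1-n/2+\varepsilon})\quad\text{in }\|\cdot\|_{-(2n+3)}.$$
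In particular, if $\omega=\alpha$, then almost surely, as currents,
$$p\Big(p^{-k}[Z_s]-\binom rk\omega^k\Big)\longrightarrow\binom{r-1}{k-1}c_1(E,h^E)\wedge\omega^{k-1}.$$

### Method

We bound the discrepancy by a Monge–Ampère energy averaged over slices of dimension $k-1$ (§5). We bound this energy by a weighted Gram determinant at points on $p^{n-k+1}$ random slices (§3). On a slice, there are about $\delta^{-(2k-2)}$ choices of a point to accuracy $\delta$. The section lies within $\delta$ of $\mathcal Q$ at that point with probability about $\delta^{2k}$. The gap between these exponents gives an exponential moment for the energy (§4).

Several ideas come from earlier work. Controlling linear statistics by plurisubharmonic (psh) functions of $s$ is due to [DS]. The link between energy and determinants, and convexity along Bergman geodesics, are as in [BB, Do]. The greedy choice of points is modelled on optimal design algorithms [W].

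## 2. Conventions and standard facts

Throughout, $p$ is large, and $c,C$ are positive constants independent of $p$ that may change from line to line. Put
$$d=k-1,\qquad N=p^n,\qquad J=p^{n-d},\qquad dd^c=\tfrac{i}{2\pi}\partial\bar\partial .$$
Normalize $\|s\|^2=p^n\int_X|s|^2\,\omega^n/n!$, and give $s$ the density proportional to $e^{-\|s\|^2}$. This normalization does not change the law of $Z_s$.

By the Bergman kernel expansion [MM1, Theorem 4.1.1],
$$\mathbb E\,[s(x)s(x)^*]=b_0(x)\,\mathrm{Id}+O(1/p)\quad\text{in }\mathscr C^\infty,\qquad b_0>0.\tag{2.1}$$
Hence $\dim V\le CN$ and $\mathbb Ee^{\|s\|^2/2}\le e^{CN}$.

**Cells.** For $x\in X$, use a finite atlas to choose coordinates $\zeta$ centred at $x$ and a trivialization of $F$ in which $\mathcal Q$ is constant. Choose a holomorphic frame of $L$ of squared norm $e^{-\chi}$, where
$$\chi=\chi_0+O(|\zeta|^3)$$
and $\chi_0$ is a positive Hermitian form. All bounds can be taken uniform in $x$.

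Put $z=\sqrt p\,\zeta$ and $B_x(\rho)=\{|z|<\rho\}$. On $B_x(10n)$ the section $s$ is represented by a holomorphic map $f_x$ to $\mathbb C^R$, with $|f_x|\asymp|s|$.

Choose at most $CN$ centres $\nu$ such that the balls $B_\nu(1)$ cover $X$ and the balls $B_\nu(10n)$ have bounded overlap. Set $M_\nu=2+\sup_{B_\nu(9n)}|f_\nu|$. The mean value inequality and (2.1) give
$$\sum_\nu M_\nu^2\le C(N+\|s\|^2),\qquad \mathbb EM_\nu^q\le C_q.\tag{2.2}$$

**Two facts from pluripotential theory.** We use the following results from [De, Chapter III].

**(P1)** Let $Y$ be analytic of pure dimension $m$ in a Euclidean ball $B(z_0,\rho)$, with $z_0\in Y$. For every continuous psh function $u\ge0$,
$$u(z_0)\le C\rho^{-2m}\int_Yu\,d\mathrm{vol}_{2m}.$$
Also, an affine or projective algebraic cycle of dimension $m$ and degree $e$ has volume at most $Ce\rho^{2m}$ in any ball of radius $\rho$. Both statements follow from Lelong–Jensen monotonicity.

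**(P2)** Let $\theta$ be a smooth closed real $(1,1)$-form, and write $\theta_\Psi=\theta+dd^c\Psi$. Let $\Psi$ be $\theta$-psh and smooth off an analytic set $\mathcal Z$ of pure codimension $k$. Suppose $\theta_\Psi$ has Lelong numbers at least $\eta>0$ on $\mathcal Z$. Then for $j<k$ the form $\Psi\theta_\Psi^j$ is locally integrable, and
$$\theta_\Psi^{j+1}=\theta\wedge\theta_\Psi^j+dd^c(\Psi\theta_\Psi^j)$$
is a closed positive current. Moreover $\theta_\Psi^k\ge\eta^k[\mathcal Z]$. This last inequality follows from the product inequality for Lelong numbers and Siu's decomposition.

**Slices.** Fix a projective embedding of $X$, and let $\beta$ be the restricted Fubini–Study form. A *random slice* $\Lambda$ is the intersection of $X$ with a uniformly distributed linear subspace of codimension $n-d$. Almost surely it is smooth of dimension $d$, and it misses any given analytic set of codimension $k$. Crofton's formula and (P1) give
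$$\mathbb E_\Lambda[\Lambda]=\beta^{n-d},\qquad \mathrm{vol}_{2d}(\Lambda\cap B(x,\rho))\le C\rho^{2d}.\tag{2.3}$$

**A scalar linear system.** Fix $p_1$ such that $L^{p_1}\otimes F$ is globally generated. Give $W=H^0(X,L^{p-p_1})$ the squared norm $p^n\int_X|\cdot|^2\omega^n/n!$. Its Bergman function $B(x)$ satisfies $B\asymp1$. From now on, $\theta$ is the pullback of the Fubini–Study form by the Kodaira map of $W$. Thus $\theta=p\alpha+O(1)$.

Let $\kappa_x\in W$ be a unit vector orthogonal to the sections vanishing at $x$, and let $\Pi_x$ be the orthogonal projection onto $\mathbb C\kappa_x$. Then $\langle\Pi_xh,h\rangle=|h(x)|^2/B(x)$. Define
$$\Delta(x_1,\dots,x_m)=\det\big(\langle\kappa_{x_i},\kappa_{x_j}\rangle\big),\qquad\Delta(\emptyset)=1.$$

## 3. Bounding the energy by a determinant

For a smooth $\theta$-psh function $\psi$ on a slice $\Lambda$, set
$$\mathcal E_\Lambda(\psi)=\frac1k\sum_{j=0}^d\int_\Lambda\psi\,\theta_\psi^j\wedge\theta^{d-j}.$$
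The first variation of this functional is $\int_\Lambda\dot\psi\,\theta_\psi^d$. It is increasing and concave, so $\mathcal E_\Lambda(\psi)\le\int_\Lambda\psi\,\theta^d$. It is convex along any smooth path $\psi_t$ for which $(x,t)\mapsto\psi_{\operatorname{Re}t}(x)$ is $\theta$-psh. See [BB, Do] for these facts.

**Lemma 3.1.** For a positive definite operator $H$ on $W$, put
$$u_H(x)=\log\langle H^{-1}\kappa_x,\kappa_x\rangle,\qquad K_\Lambda=\int_\Lambda\Pi_x\,\theta^d.$$
Then $u_H$ is $\theta$-psh, and
$$\mathcal E_\Lambda(u_H)\ge-\operatorname{Tr}(K_\Lambda\log H),\qquad 0\le K_\Lambda\le C\,\mathrm{Id},\qquad \mathbb E_\Lambda K_\Lambda\le CJ^{-1}\mathrm{Id}.$$

*Proof.* Let $h_j$ be an orthonormal eigenbasis of $H$, with eigenvalues $e^{\lambda_j}$. For $t\in\mathbb C$,
$$u_{H^{\operatorname{Re}t}}=\log\sum_j|e^{-t\lambda_j/2}h_j|^2-\log\sum_j|h_j|^2.$$
This function is $\theta$-psh on $X\times\mathbb C$. So $t\mapsto\mathcal E_\Lambda(u_{H^t})$ is convex on $\mathbb R$. At $t=0$ it vanishes and has derivative $-\operatorname{Tr}(K_\Lambda\log H)$. This proves the first inequality.

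Next, $\langle K_\Lambda h,h\rangle\le Cp^d\int_\Lambda|h|^2\,d\mathrm{vol}$. Insert the mean value inequality
$$|h(x)|^2\le Cp^n\int_{B(x,p^{-1/2})}|h|^2\omega^n.$$
Fubini's theorem and the volume bound in (2.3) give $\langle K_\Lambda h,h\rangle\le C\|h\|^2$. Finally, Crofton's formula gives
$$\mathbb E_\Lambda\langle K_\Lambda h,h\rangle=\int_X\frac{|h|^2}{B}\,\theta^d\wedge\beta^{n-d}\le Cp^{d-n}\|h\|^2.\qquad\square$$

For $Y\subset X$ define
$$G_Y(\psi)=\sup_{m\ge0}\ \sup_{x_1,\dots,x_m\in Y}\Delta(x_1,\dots,x_m)\,e^{-\sum_i\psi(x_i)}\ \ge1.$$

**Proposition 3.2.** Let $\psi$ be $\theta$-psh on $X$ and smooth off an analytic set of codimension at least $k$. Let $Y=\Lambda_1\cup\dots\cup\Lambda_J$ be a union of independent random slices. Then
$$-J\,\mathbb E_\Lambda\mathcal E_\Lambda(\psi)\le C\,\mathbb E_Y\log G_Y(\psi)+CN,$$
where $C$ does not depend on $\psi$.

*Proof.* Almost surely $\psi$ is smooth near $Y$. Start with $H=\mathrm{Id}$ and process the slices in order. While the current slice contains a point $x$ with $e^{u_H(x)-\psi(x)}>3$, replace $H$ by
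$$H+e^{-\psi(x)}\Pi_x.$$
To make the choice measurable, take the first such point in a dense sequence depending measurably on the slice.

Each step multiplies $\det H$ by $1+e^{u_H(x)-\psi(x)}>4$. After $m$ steps,
$$4^m\le\det H\le\big(1+m\max_Ye^{-\psi}\big)^{\dim W},$$
so the procedure stops. Let $H_j$ be the operator obtained after processing $\Lambda_j$, and put $H_0=\mathrm{Id}$.

Let $x_1,\dots,x_m$ be all the chosen points. The Cauchy–Binet formula gives
$$\det H_J=\sum_{I\subset\{1,\dots,m\}}\Delta(x_I)\,e^{-\sum_{i\in I}\psi(x_i)}\le2^mG_Y(\psi).$$
Since $2^m\le(\det H_J)^{1/2}$, we obtain
$$\det H_J\le G_Y(\psi)^2.\tag{3.1}$$

The stopping rule gives $\psi\ge u_{H_j}-\log3$ on $\Lambda_j$. The logarithm is operator monotone, so $\log H_j\ge\log H_{j-1}\ge0$. By monotonicity of the energy and Lemma 3.1,
$$
\begin{aligned}
-\mathcal E_{\Lambda_j}(\psi)&\le\operatorname{Tr}(K_{\Lambda_j}\log H_j)+Cp^d\\
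&\le\operatorname{Tr}(K_{\Lambda_j}\log H_{j-1})+C\log\frac{\det H_j}{\det H_{j-1}}+Cp^d .
\end{aligned}
$$
The operator $H_{j-1}$ is independent of $\Lambda_j$. So the first term in the last line has expectation at most
$$CJ^{-1}\,\mathbb E\log\det H_{j-1}\le CJ^{-1}\,\mathbb E\log\det H_J.$$
Sum over $j$, and use (3.1) and $Jp^d=N$. $\square$

## 4. An exponential moment for the energy

Choose $m_0$ such that $Q$ is cut out by forms of degree $m_0$. The forms of degree $m_0$ vanishing on the fibres of $\mathcal Q$ make up a holomorphic subbundle $\mathcal I\subset\operatorname{Sym}^{m_0}F^*$. Evaluating them on $s$ gives a holomorphic section $\sigma(s)$ of $L^{pm_0}\otimes\mathcal I^*$ with zero set $Z_s$. Put
$$\Psi(x,s)=\psi_s(x)=\eta\log|\sigma(s)(x)|^2 .$$

The curvature of $L^{pm_0}\otimes\mathcal I^*$ is $O(p)$, so $dd^c\Psi\ge-C\eta p\,\omega$ on $X\times V$. Hence $\Psi$ is $\theta$-psh on $X\times V$ for small $\eta>0$, independent of $p$.

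The Łojasiewicz inequality and homogeneity give a constant $A$ such that, in our trivializations,
$$|\sigma(v)|\ge c\left(\frac{\operatorname{dist}(v,Q)}{1+|v|}\right)^A,\qquad v\in\mathbb C^R.\tag{4.1}$$
Set $l=2k-1+2R$ and $b=R+l+1$. Fix $\eta$ so small that also $2\eta Ab\le1$.

**Lemma 4.1.** Let $\nu_1,\dots,\nu_m$ be centres, and let $m_\nu=\#\{i:\nu_i=\nu\}$.

(a) If $x_i\in B_{\nu_i}(2)$ and $\Delta(x)>0$, then the random vector $(f_{\nu_i}(x_i))_i\in\mathbb C^{Rm}$ has density at most $C^m\Delta(x)^{-R}$.

(b) If $x_i\in B_{\nu_i}(1)$, then $\Delta(x)\le\prod_\nu C^{m_\nu}/m_\nu!$.

(c) The function $w(v)=\operatorname{dist}(v,Q)^{-(2k-1)}(1+|v|)^{-2R}$ is integrable on $\mathbb C^R$.

*Proof.* (a) Fix finitely many sections $e_j$ generating $L^{p_1}\otimes F$. The map $(h_j)\mapsto\sum h_je_j$ from $\bigoplus_jW$ to $V$ has norm at most $C$. Comparing covariances, $s$ has the law of $c\sum g_je_j$ plus an independent Gaussian vector, where the $g_j$ are independent standard Gaussians in $W$. Convolution does not increase the supremum of a density, so it suffices to treat $\sum g_je_j$.

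Condition on the values of all the $g_j$ at $x_1,\dots,x_{i-1}$. The values $g_j(x_i)$ are then independent Gaussians of variance $B(x_i)\Delta_i/\Delta_{i-1}$, where $\Delta_i=\Delta(x_1,\dots,x_i)$. Since the $e_j$ generate, the vector $\sum_jg_j(x_i)e_j(x_i)$ has conditional density at most $C(\Delta_i/\Delta_{i-1})^{-R}$. Multiply these bounds over $i$.

(b) By Fischer's determinant inequality, it suffices to treat one cell. In the chosen frame, evaluation at $z$ is a holomorphic map $\mathrm{ev}:B_\nu(9n)\to W^*$ with $\|\mathrm{ev}(z)\|\asymp1$. Cauchy's estimates give
$$\mathrm{ev}(z)=\sum_\mu z^\mu v_\mu,\qquad\sum_\mu\|v_\mu\|\le C.$$
Order the multi-indices and expand $\mathrm{ev}(z_1)\wedge\dots\wedge\mathrm{ev}(z_m)$. Since $|z_i|<1$, Hadamard's inequality gives
$$\Delta^{1/2}\le C^m\sum_{\mu_1<\dots<\mu_m}|\det(z_i^{\mu_j})|\prod_j\|v_{\mu_j}\|\le\frac{C^m\,m^{m/2}}{m!}.$$
Square this and use $m^m\le e^mm!$.

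(c) Let $0<t\le\rho$. By (P1), the set $Q\cap B(0,2\rho)$ is covered by $C(\rho/t)^{2R-2k}$ balls of radius $t$. Hence
$$\mathrm{vol}\{|v|\le\rho,\ \operatorname{dist}(v,Q)\le t\}\le C\rho^{2R-2k}t^{2k}.$$
It follows that $\int_{|v|\le\rho}\operatorname{dist}(v,Q)^{-(2k-1)}\le C\rho^{2R-2k+1}$. Now sum over dyadic shells. $\square$

**Proposition 4.2.** For every union $Y$ of $J$ smooth slices, $\mathbb E_s\,G_Y(\psi_s)\le e^{CN}$, with $C$ independent of $Y$.

*Proof.* Since $\dim Y<k$, almost surely $Y\cap Z_s=\emptyset$. Let $\lambda_\nu$ be the $2d$-dimensional volume measure on $Y\cap B_\nu(2)$, computed in the coordinates $z$. Its total mass $|\lambda_\nu|$ satisfies
$$\sum_\nu|\lambda_\nu|\le Cp^dJ=CN.$$

Take $x_1,\dots,x_m\in Y$ and choose $\nu_i$ with $x_i\in B_{\nu_i}(1)$. Put
$$\delta_i=\operatorname{dist}(f_{\nu_i}(x_i),Q),\qquad\rho_i=\delta_i/M_{\nu_i}\in(0,1].$$
By (4.1) and the choice of $\eta$, we have $e^{-b\psi_s(x_i)}\le C/\rho_i$.

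By Cauchy's estimates, $f_{\nu_i}$ is $M_{\nu_i}$-Lipschitz on $B_{\nu_i}(2)$. So on the $z$-ball of radius $\rho_i$ about $x_i$ we have $\operatorname{dist}(f_{\nu_i},Q)\le2\delta_i$. On this ball, therefore,
$$\rho_i^{-2d}e^{-b\psi_s(x_i)}\le C\rho_i^{-(2k-1)}\le CM_{\nu_i}^l\,w(f_{\nu_i}).$$

Up to a factor between $C^{-m}$ and $C^m$, the function $\Delta(y)^R$ equals $\|\mathrm{ev}(y_1)\wedge\dots\wedge\mathrm{ev}(y_m)\|^{2R}$. The latter is psh in each variable. Apply (P1) on each of the $m$ balls to obtain
$$\Delta(x)^Re^{-b\sum\psi_s(x_i)}\le C^m\Big(\prod_\nu M_\nu^{lm_\nu}\Big)I_{\mathbf m},$$
where
$$I_{\mathbf m}=\int\Delta(y)^R\prod_{i=1}^mw(f_{\nu_i}(y_i))\,d\lambda_{\nu_i}(y_i).$$
The integral $I_{\mathbf m}$ depends on the points $x_i$ only through $\mathbf m=(m_\nu)$.

Multiply by $\Delta(x)^{l+1}$, and use Lemma 4.1(b) and $M^m/m!\le e^M$. Taking the supremum over configurations gives
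$$G_Y(\psi_s)^b\le e^{l\sum_\nu M_\nu}\,\Xi,\qquad\Xi=\sum_{\mathbf m}I_{\mathbf m}\prod_\nu\frac{C^{m_\nu}}{m_\nu!}.$$

In $\mathbb EI_{\mathbf m}$, the factor $\Delta^R$ cancels the density bound of Lemma 4.1(a). By Lemma 4.1(c), we get $\mathbb EI_{\mathbf m}\le\prod_\nu(C|\lambda_\nu|)^{m_\nu}$. Hence
$$\mathbb E\,\Xi\le\exp\Big(C\sum_\nu|\lambda_\nu|\Big)\le e^{CN}.$$
By (2.2), $l\sum_\nu M_\nu\le CN+\|s\|^2/2$. The Cauchy–Schwarz inequality now gives $\mathbb EG_Y^{b/2}\le e^{CN}$. This suffices, since $b\ge2$ and $G_Y\ge1$. $\square$

Define $U(s)=J\,\mathbb E_\Lambda\mathcal E_\Lambda(\psi_s)$.

**Corollary 4.3.** We have
$$U(s)\le C(N+\|s\|^2),\qquad\mathbb Ee^{-cU}\le e^{CN},\qquad\mathbb EU\ge-CN.$$

*Proof.* The first bound follows from $U\le J\int_X\psi_s\,\theta^d\wedge\beta^{n-d}$ and $\psi_s\le C(1+|s|^2)$. Proposition 3.2 and Jensen's inequality give
$$e^{-cU(s)}\le e^{CN}\,\mathbb E_YG_Y(\psi_s).$$
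Integrating in $s$ and using Proposition 4.2 gives the second bound. The third follows from the second by Jensen's inequality. $\square$

## 5. From the energy to the currents

Let $\mathcal Z=\{(x,s):x\in Z_s\}\subset X\times V$, and let $\mathrm{pr}:X\times V\to V$ be the projection. Evaluation is a submersion, so $\mathcal Z$ has pure codimension $k$. Thus (P2) applies to $\Psi$.

It also applies to $\psi_s$ for almost every $s$. Integrating $\theta_{\psi_s}^k\ge\eta^k[Z_s]$ against $\omega^{n-k}$ gives
$$\mathrm{vol}(Z_s)\le Cp^k.\tag{5.1}$$

For a smooth real $(n-k,n-k)$-form $\varphi$ with $\|\varphi\|_{\mathscr C^2}\le1$, put
$$S(s)=J\langle[Z_s],\varphi\rangle=p^{n+1}\langle T_p,\varphi\rangle.$$
By (5.1), $S$ is essentially bounded. By Fubini's theorem, $S=J\,\mathrm{pr}_*([\mathcal Z]\wedge\varphi)$. Hence
$$dd^cS=J\,\mathrm{pr}_*([\mathcal Z]\wedge dd^c\varphi).\tag{5.2}$$

**Lemma 5.1.** There is $C_0$, independent of $p$ and $\varphi$, such that $C_0U\pm S$ agree almost everywhere with psh functions on $V$.

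*Proof.* The form $\Gamma=\Psi\sum_{j=0}^d\theta_\Psi^j\wedge\theta^{d-j}$ is locally integrable and satisfies $dd^c\Gamma=\theta_\Psi^k-\theta^k$. By (2.3),
$$U=\frac Jk\,\mathrm{pr}_*(\Gamma\wedge\beta^{n-d}).$$
For degree reasons, $\theta^k\wedge\beta^{n-d}=0$. So (P2) gives
$$dd^cU\ge\frac{J\eta^k}{k}\,\mathrm{pr}_*([\mathcal Z]\wedge\beta^{n-d}).$$
The forms $C\beta^{n-d}\pm dd^c\varphi$ are strongly positive for a fixed large $C$. The lemma now follows from (5.2). $\square$

**Proposition 5.2.** $\ \mathbb E\exp\big(c\,p^{n+1}\|T_p-\mathbb ET_p\|_{-2}\big)\le e^{CN}$.

*Proof.* Let $g$ be a standard Gaussian vector in $V$, and write $\hat u(s)=\mathbb E_g\,u(s+g)$. Let $u_\pm$ be the psh functions of Lemma 5.1. They are Gaussian integrable, bounded above by a quadratic function, and invariant under $s\mapsto e^{it}s$.

The mean value inequality on the circles $s+e^{it}g$ gives $\hat u_\pm(s)\ge u_\pm(s)$. On the circles $g+e^{it}s$, together with circular invariance, it gives $\hat u_\pm(s)\ge\hat u_\pm(0)$. Therefore
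$$u_+(s)\le\hat u_+(s)=2C_0\hat U(s)-\hat u_-(s)\le2C_0\hat U(s)-\hat u_-(0).$$
The same holds with the signs exchanged. By Corollary 4.3, for almost every $s$,
$$|S(s)-\mathbb ES|\le C_0\big(2\hat U(s)-U(s)-\mathbb EU\big)\le C(N+\|s\|^2)-C_0U(s).$$

The right side does not depend on $\varphi$. Taking the supremum over a countable dense family of test forms shows that it bounds $p^{n+1}\|T_p-\mathbb ET_p\|_{-2}$. Conclude by the Cauchy–Schwarz inequality and Corollary 4.3. $\square$

## 6. The mean current and the upper bounds

At a regular point $v$ of $Q$, let $\pi_v:\mathbb C^R\to\mathbb C^k$ be the orthogonal projection onto the normal space, written in an orthonormal basis. Let $\Omega_k$ be the Euclidean volume form of $\mathbb C^k$, and let $\lambda_Q$ be the volume measure of $Q$.

As a form with measure coefficients, $[Q]=(\pi_v^*\Omega_k)\lambda_Q$. Locally, $[\mathcal Z]$ is the pullback of $[Q]$ by the evaluation submersion. Integrating over $V$ gives the Kac–Rice formula
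$$\mathbb E[Z_s](x)=\int_Q\gamma_x(v)\,\mathbb E\big[(\pi_v\,df(x))^*\Omega_k\ \big|\ f(x)=v\big]\,d\lambda_Q(v).\tag{6.1}$$
Here $f$ represents $s$ near $x$, and $\gamma_x$ is the density of $f(x)$.

**Lemma 6.1.** Uniformly on $X$, $\ \mathbb ET_p=(\deg Q)\,\alpha^k+O(1/p)$.

*Proof.* Use the unscaled coordinates $\zeta$ at $x$. By (2.1),
$$\mathbb E[ff^*]=e^{p\chi}A_p,\tag{6.2}$$
where the matrix $A_p$ is uniformly positive and bounded in $\mathscr C^3$. After a bounded constant change of frame, $A_p(0)=\mathrm{Id}$. This replaces $Q$ by a cone of the same degree.

Given $f(0)=v$, the derivatives $\partial_jf(0)$ are Gaussian. Their means are $O(|v|)$ and their covariances are $p\chi_{j\bar m}(0)\,\mathrm{Id}+O(1)$.

If the means and the $O(1)$ terms were absent, the $k$ rows of $\pi_vdf$ would be independent. Each would contribute the factor $\frac i2p\,\partial\bar\partial\chi=\pi p\alpha$. So by Wick's formula, the conditional expectation in (6.1) equals
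$$(\pi p\alpha)^k+O\big(p^{k-1}(1+|v|)^{2k}\big).$$

Finally, $\gamma_x(v)=\pi^{-R}e^{-|v|^2}$. Also, $\lambda_Q(B(0,\rho))$ is $\deg Q$ times the volume of a ball of radius $\rho$ in $\mathbb C^{R-k}$. Thus $\int_Q\gamma_x\,d\lambda_Q=\pi^{-k}\deg Q$, and the error term integrates to $O(p^{k-1})$. $\square$

**Proof of Theorem A(1).** Proposition 5.2 and Lemma 6.1 give $\mathbb E\exp(cp^{n+1}D_p)\le e^{Cp^n}$. Apply Markov's inequality. $\square$

**Upper bounds in Corollary B.** Test against a nonzero nonnegative bump function supported in $\Omega$, multiplied by $\omega^{n-k}$. This shows that $Z_s\cap\Omega=\emptyset$ forces $D_p\ge c_\Omega$.

If $\partial\Omega$ has measure zero, squeeze $1_\Omega$ between two smooth functions whose integrals against $(\deg Q)\alpha^k\wedge\omega^{n-k}$ differ by less than $\varepsilon/2$. A volume deviation greater than $\varepsilon$ then forces $D_p\ge c_{\Omega,\varepsilon}$. In both cases Theorem A(1) applies. $\square$

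## 7. The lower bounds

Suppose $Z_s$ misses $m$ disjoint balls of small radius $\rho$. Test against $\omega^{n-k}$ times a sum of bump functions on these balls. This form has $\mathscr C^2$ norm $O(\rho^{-2})$, so
$$D_p\ge c\,m\rho^{2n+2}.\tag{7.1}$$

**Proof of Theorem A(2).** Choose at least $c\rho^{-2n}$ disjoint balls of radius $2\rho$. If $Z_s$ meets one of the concentric balls of radius $\rho$, then by (P1) it has volume at least $c\rho^{2n-2k}$ in the larger ball. By (5.1), this happens for at most $Cp^k\rho^{2k-2n}$ balls.

For $\rho=c_1p^{-1/2}$ with $c_1$ small, these are at most half of the balls. Then (7.1) gives $D_p\ge c/p$. $\square$

**Lemma 7.1.** If $s_0\in V$, $\sup|s_0|\le1$ and $0<t<1/2$, then
$$\mathbb P(\sup|s-s_0|<t)\ge t^{CN}.$$

*Proof.* By Cauchy's estimates, the function $|h|$ is $C\sqrt p\,\sup|h|$-Lipschitz for every $h\in V$. So there is a set of at most $CN$ points on which $\max|h|\ge\frac12\sup_X|h|$ for all $h\in V$.

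Šidák's inequality [Ši] states that $\mathbb P(\bigcap_i\{|\xi_i|\le t_i\})\ge\prod_i\mathbb P(|\xi_i|\le t_i)$ for jointly Gaussian centred real variables $\xi_i$. Apply it to the real components of $s$ at these points. By (2.1), it gives $\mathbb P(\sup|s|<t)\ge(ct)^{CN}$.

Translating a symmetric set by $s_0$ multiplies its Gaussian measure by at least $e^{-\|s_0\|^2}\ge e^{-CN}$. $\square$

**Proof of Theorem A(3).** By global generation, every point of $X$ is the centre of a ball $\mathcal B$ on which some $e\in H^0(X,L^{p_1}\otimes F)$ satisfies $\operatorname{dist}(e(x),\mathcal Q_x)\ge c$. Fix such a pair, with $\sup|e|\le1$.

The Bergman kernel of $L^q$ satisfies
$$|P_q(x,y)|\le Cq^ne^{-c\sqrt q\operatorname{dist}(x,y)}$$
by [MM2], and $P_q(x,x)\asymp q^n$.

Fix a large constant $A_1$. For a large integer $u$, choose $m\ge cu^n$ points $x_i\in\frac12\mathcal B$ that are $A_1u^{-1/2}$-separated. For $u\le q\le2u$, add the kernel sections of $L^q$ centred at the $x_i$, each normalized to have length $1$ at its centre. The sum has length at most $C$ everywhere and at least $1/2$ at each $x_i$.

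Rescaling and using the Lipschitz bound, we obtain $h_q\in H^0(X,L^q)$ such that
$$\sup|h_q|\le1,\qquad|h_q|\ge c\ \text{ on the disjoint balls }B(x_i,cu^{-1/2})\subset\mathcal B.$$

Suppose $u\le p/2$. Write $p-p_1$ as a sum of at most $p/u$ integers $q_j\in[u,2u]$, and put $s_0=e\prod_jh_{q_j}$. On the balls above, $\operatorname{dist}(s_0(x),\mathcal Q_x)\ge e^{-Cp/u}$.

By Lemma 7.1, $Z_s$ misses all these balls with probability at least $\exp(-Cp^{n+1}/u)$. In that event (7.1) gives $D_p\ge c_2/u$ for a fixed $c_2>0$.

Taking $u=\lfloor c_2/\varepsilon\rfloor$ proves the claim for $2c_2/p\le\varepsilon\le\varepsilon_0$. Smaller values of $\varepsilon$ follow from monotonicity and Theorem A(2), after increasing $C$. $\square$

The same construction with $u$ fixed and a single point $x_1$ gives the lower bound in Corollary B. By compactness, the radius of the resulting ball can be taken independent of $x_1$.

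## 8. Proof of Theorem C

Keep the function $S$ of §5. We must show that $\|S-\mathbb ES\|_{L^q}\le C_q\sqrt N$.

For $0<\tau\le1$ put $S_\tau(s)=\mathbb E_g\,S(s+\sqrt\tau g)$. Let $\mathcal H_\tau(s)$ be the complex Hessian $(\partial_i\bar\partial_jS_\tau)(s)$ in orthonormal coordinates on $V$. We write $|\cdot|_{HS}$ for the Hilbert–Schmidt norm.

### Step 1. Reduction to the complex Hessian

We claim that
$$\|S-\mathbb ES\|_{L^q}\le C_q\int_0^1\big\|\,|\mathcal H_\tau(\sqrt{1-\tau}\,s)|_{HS}\big\|_{L^q}\,d\tau.\tag{8.1}$$

Let $O_tG(s)=\mathbb E_g\,G(e^{-t}s+\sqrt\tau g)$, with $\tau=1-e^{-2t}$, be the Ornstein–Uhlenbeck semigroup. Since $S$ is circularly invariant, its expansion in complex Hermite polynomials has only components of bidegree $(j,j)$. On such a component, $O_t$ acts by $e^{-2jt}$, and $\partial\bar\partial$ is $j$ times an isometry. Distinct bidegrees remain orthogonal after applying $\partial\bar\partial$.

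Since $16\int_0^\infty tj^2e^{-4jt}\,dt=1$ for $j\ge1$, every bounded real function $G$ satisfies
$$\operatorname{Cov}(S,G)=16\int_0^\infty t\,\mathbb E\langle\partial\bar\partial O_tS,\partial\bar\partial O_tG\rangle_{HS}\,dt.\tag{8.2}$$

Gaussian integration by parts gives
$$\partial_i\bar\partial_jO_tG(s)=\frac{e^{-2t}}{\tau}\,\mathbb E_g\big[G(e^{-t}s+\sqrt\tau g)(\bar g_ig_j-\delta_{ij})\big].$$
If $\sum|b_{ij}|^2=1$, then $\|\sum b_{ij}(\bar g_ig_j-\delta_{ij})\|_{L^q}\le C_q$ in every dimension, by hypercontractivity. Let $q'$ be the exponent conjugate to $q$. Hölder's inequality yields
$$|\partial\bar\partial O_tG|_{HS}\le C_q\frac{e^{-2t}}{\tau}\big(O_t|G|^{q'}\big)^{1/q'}.$$

Insert this into (8.2). Use $te^{-2t}/\tau\le1/2$ and $\partial\bar\partial O_tS(s)=e^{-2t}\mathcal H_\tau(e^{-t}s)$. Hölder's inequality and duality give (8.1).

### Step 2. A local bound for the Hessian

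In a cell $\nu$, write $jf=(f,df)$ for the 1-jet in the coordinates $z$. By (6.2), the covariance of $f_\nu$ is
$$e^{\chi_0(z)}A_p(0)+O(p^{-1/2})\quad\text{in }\mathscr C^2(|z|\le1).$$
Differentiating shows that the covariance of $jf_\nu(z)$ is uniformly bounded and uniformly positive definite. Let $\gamma_{\tau,z}$ be the density of the jet of $\sqrt\tau g$ at $z$.

On the space of jets $\xi=(v,\xi')$, define the measure
$$d\mathfrak m(\xi)=|\textstyle\bigwedge^d(\pi_v\xi')|_{HS}^2\,d\lambda_Q(v)\,d\xi'.$$
It has polynomial growth. Put
$$a_\nu(s,\tau)=\int_{|z|<1}\int\gamma_{\tau,z}\big(\xi-jf_\nu(z)\big)\,d\mathfrak m(\xi)\,dz.$$

Evaluate (5.2) in a direction $h\in V$, using the description of $[\mathcal Z]$ from §6. With $\lambda$ a coordinate along $h$, the relevant part of $[\mathcal Z]$ is the coefficient of $i\,d\lambda\wedge d\bar\lambda$ in
$$\big(\pi_v(df+h\,d\lambda)\big)^*\Omega_k.$$
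This coefficient is a $(d,d)$-form of norm at most $C|h(z)|^2\,|\bigwedge^d(\pi_vdf)|_{HS}^2$. In the coordinates $z$, the form $J\,dd^c\varphi$ has bounded coefficients, because its bidegree is $(n-d,n-d)$.

Integrating against the law of $s+\sqrt\tau g$ therefore gives
$$|\mathcal H_\tau(s)(h,h)|\le C\sum_\nu a_\nu\sup_{B_\nu(1)}|h|^2\le Cp^n\int_Xa\,|h|^2\omega^n,\qquad a=\sum_\nu a_\nu1_{B_\nu(2)}.$$

Thus $\pm\mathcal H_\tau\le C\mathcal T_a$, where $\mathcal T_a$ is the compression to $V$ of multiplication by $a$. Testing on an eigenbasis of $\mathcal H_\tau$ gives $|\mathcal H_\tau|_{HS}^2\le C\operatorname{Tr}\mathcal T_a^2$. Also $\operatorname{Tr}\mathcal T_a^2\le\operatorname{Tr}\mathcal T_{a^2}$. By (2.1) and bounded overlap,
$$|\mathcal H_\tau(s)|_{HS}^2\le C\sum_\nu a_\nu(s,\tau)^2.\tag{8.3}$$

### Step 3. Estimates for $a_\nu$

We claim that
$$\mathbb E\,a_\nu(\sqrt{1-\tau}\,s,\tau)\le C,\qquad a_\nu(s,\tau)\le\frac C\tau\Big(\log\frac{M_\nu}{\tau}\Big)^R.\tag{8.4}$$
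The first bound holds because the expectation equals $\int_{|z|<1}\int\gamma_{1,z}\,d\mathfrak m\,dz$.

For the second, let $\ell_0+\ell_1z$ be a random affine map $\mathbb C^n\to\mathbb C^R$ with independent standard Gaussian coefficients. Let $\gamma'_{\tau,z}$ be the density of the jet of $\sqrt{C_1\tau}(\ell_0+\ell_1z)$ at $z$. For a large fixed $C_1$, we have $\gamma_{\tau,z}\le C\gamma'_{\tau,z}$ when $|z|<1$.

For a holomorphic map $f$, define $a'(f)$ by the formula for $a_\nu$, with $\gamma'$ in place of $\gamma$ and $f$ in place of $f_\nu$. It suffices to bound $a'(f_\nu)$.

As a function of $jf$, the inner integral defining $a'(f)$ has gradient at most $C((1+|jf|)/\tau)^C$. The Taylor polynomial $f^{(m)}$ of degree $m$ approximates $f_\nu$ within $CM_\nu2^{-m}$ in $\mathscr C^1(|z|\le1)$. So for $m=\lceil C\log(M_\nu/\tau)\rceil$,
$$a'(f_\nu)\le1+a'(f^{(m)}).$$

Put $P=f^{(m)}+\sqrt{C_1\tau}\,\ell_1z$, and let $\gamma^0_\tau$ be the density of $\sqrt{C_1\tau}\,\ell_0$. Then $a'(f^{(m)})$ is the expectation over $\ell_1$ of
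$$\sum_{|I|=d}\int_{|z|<1}\int_Q\gamma^0_\tau\big(v-P(z)\big)\,\Big|\bigwedge_{i\in I}\pi_v\,\partial_iP(z)\Big|^2\,d\lambda_Q(v)\,dz.$$

Fix $I$ and the coordinates $z_i$ with $i\notin I$. The last factor in the integrand is the real Jacobian of the map
$$Q\times\mathbb C^I\to\mathbb C^R,\qquad(v,z_I)\mapsto v-P(z).$$
The source has dimension $R-1$. By the area formula, the integral in $(v,z_I)$ is at most the integral of $\gamma_\tau^0$ over the image hypersurface, counted with multiplicity.

By Bézout's theorem, this hypersurface has degree at most $(\deg Q)m^{R-1}$. By the volume bound in (P1), the integral is at most $Cm^{R-1}/\tau$. Integrating over the remaining coordinates proves (8.4).

### Step 4. Conclusion

Use $\mathbb Ea_\nu^q\le(\mathbb Ea_\nu)^{1/2}(\mathbb Ea_\nu^{2q-1})^{1/2}$, together with (8.4) and (2.2). This gives
$$\big\|a_\nu(\sqrt{1-\tau}\,s,\tau)\big\|_{L^q}\le C_q\,\tau^{-1+1/(2q)}\big(\log(2/\tau)\big)^R.$$
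The right side is integrable on $(0,1)$. There are at most $CN$ cells, so (8.1), (8.3) and Minkowski's inequality give
$$\|S-\mathbb ES\|_{L^q}\le C_q\sqrt N.$$
Dividing by $p^{n+1}$ proves the first assertion of Theorem C.

For the second assertion, use a partition of unity and Fourier series in charts. These give fixed forms $\varphi_j$ with $\|\varphi_j\|_{\mathscr C^2}\le1$ and a summable sequence $(t_j)$, such that every test form can be written as
$$\varphi=\sum_jc_j\varphi_j,\qquad|c_j|\le t_j\|\varphi\|_{\mathscr C^{2n+3}}.$$
Hence $\|T_p-\mathbb ET_p\|_{-(2n+3)}$ has $L^q$ norm at most $C_qp^{-1-n/2}$. Choose $q$ with $q\varepsilon>1$, and apply Markov's inequality and the Borel–Cantelli lemma. $\square$
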